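\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\qin}{q_{\mathit{in}}}
\newcommand{\pspace}{\textsc{PSpace}}
\newcommand{\expspace}{\textsc{ExpSpace}}
\newcommand{\Synchro}{\textsc{Synchro}}
\newcommand{\RepCov}{\textsc{Repeated Coverability}}
\newcommand{\NonTerm}{\textsc{Non-Termination}}
\newcommand{\LTL}{\textsc{LTL Checking}}
\newcommand{\DLTL}{\textsc{Delayed LTL Checking}}
\newcommand{\FLTL}{\textsc{Fair LTL Checking}}
\newcommand{\m}[1]{\mathsf{#1}}
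\newcommand{\x}{\mathsf{x}}
\newcommand{\y}{\mathsf{y}}
\newcommand{\msg}{\mathrm{msg}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\dl}{\mathrm{dl}}
\newcommand{\U}{\mathbin{\mathbf{U}}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\bc}[1]{{!!}#1}
\newcommand{\rc}[1]{{?}#1}
\newcommand{\problem}[3]{\begin{center}\fbox{\begin{tabular}{rp{0.72\linewidth}}
\multicolumn{2}{l}{#1}\\ \hline
\textbf{Input:} & #2\\ \textbf{Question:} & #3
\end{tabular}}\end{center}}

\title{Repeated Coverability for Wait-Only Broadcast Protocols\\ is PSpace-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider networks of arbitrarily many identical finite-state processes that communicate by broadcast. Their protocol is \emph{Wait-Only} if none of its states allows both sending and receiving. Guillou, Sangnier and Sznajder proved that repeated coverability for such protocols is \pspace-hard and in \expspace. We close this gap: the problem is \pspace-complete. Exponentially many processes always suffice to witness a positive answer, and are sometimes necessary. The upper bound extends to every LTL property of a group of distinguished processes and of the broadcasts in the network, provided that observation may start at any moment up to the first broadcast of that group. Without this proviso the problem is \expspace-complete. Under process fairness it is Ackermann-complete, already for repeated coverability.
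\end{abstract}

\section{Introduction}

A protocol meant for any number of participants describes infinitely many systems, and verifying all of them is undecidable in general~\cite{AK86}. For anonymous finite-state processes, the difficulty depends on how they communicate. With pairwise rendezvous and no controller, German and Sistla~\cite{GS92} check temporal properties of a process in time polynomial in the protocol. With broadcasts~\cite{EN98}, coverability is Ackermann-complete~\cite{EFM99,SS13} and liveness is undecidable~\cite{EFM99}. If broadcasts may be lost, liveness is again in polynomial time, as shown by Chini, Meyer and Saivasan~\cite{CMS22}.

Wait-Only protocols~\cite{GSS23} keep broadcasts reliable and restrict the states instead. A process is either asleep, and can only react to messages, or awake, and can only send them. This models threads suspended on a condition variable. Guillou, Sangnier and Sznajder showed that for these protocols covering a state is P-complete and covering a configuration is \pspace-complete~\cite{GSS24}. In~\cite{GSS25} they proved that gathering all processes in one state is Ackermann-complete. They also studied \emph{repeated coverability}, the existence of an execution that uses a given transition infinitely often, and placed it between \pspace\ and \expspace. To our knowledge, these have remained the best bounds.

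The upper bound of~\cite{GSS25} simulates the network by a vector addition system with states (VASS), and then applies a general algorithm for VASS~\cite{Hab97}. That algorithm must take care that counters stay nonnegative. We show that this is unnecessary here. The network can fill \emph{all} counters of a suitable VASS, to any desired level, before the simulation starts. What remains is to find a cycle of effect zero in a graph with exponentially many vertices and weights of polynomial dimension. If there is such a cycle, there is one of exponential length, and it can be guessed in polynomial space.

\medskip\noindent\textbf{Contributions.} Let $n$ be the number of states of a Wait-Only protocol.
\begin{itemize}
\item Repeated coverability is \pspace-complete, and so is the existence of an infinite execution (Theorem~\ref{thm:main}). A positive instance needs at most $2^{O(n^4\log n)}$ processes, and some instances need $2^{\Omega(n)}$. The polynomial-space bound holds for a class of LTL specifications that we call \emph{delayed} (Theorem~\ref{thm:delayed}). It includes the negation of $\G\varphi$ for every LTL formula $\varphi$. It also includes repeated coverability of a reception, for which~\cite{GSS25} gives an \expspace\ bound.
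\item We delimit this result in two directions. Unrestricted LTL is \expspace-complete (Theorem~\ref{thm:ltl}). If every process that can broadcast must eventually do so, then repeated coverability and LTL are both Ackermann-complete (Theorem~\ref{thm:fair}).
\end{itemize}

Several ingredients come from earlier work. Our VASS is a simplified variant of the one in~\cite{GSS25}, from which we take the idea of grouping waiting processes by exit state and exit time and of emptying their counters lazily. The filling step uses the \emph{copypaste} property of~\cite{GSS24}. The overall plan, saturation followed by a search for a balanced cycle, goes back to~\cite{GS92}. Cycles of effect zero were studied by Kosaraju and Sullivan~\cite{KS88}, and we bound their length by a standard small-solution argument in the style of~\cite{Rac78}. We prove all of these ingredients in the form in which we use them. Theorem~\ref{thm:ltl} follows from the simulation by classical techniques. The link between fairness and reachability is known for rendezvous and for Petri nets~\cite{GS92,HRY91}.

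\section{Model and Verification Problems}

We write $[i,j]$ for $\{i,\dots,j\}$, and $q^m$ for the vector consisting of $m$ copies of $q$.

\subsection{Broadcast Networks}

\begin{definition}
A \emph{protocol} $P=(Q,\Sigma,\qin,T)$ consists of finite sets $Q$ of states and $\Sigma$ of messages, an initial state $\qin$, and a set $T$ of \emph{broadcasts} $(q,\bc a,q')$ and \emph{receptions} $(q,\rc a,q')$, where $q,q'\in Q$ and $a\in\Sigma$. A state is \emph{waiting} if some reception leaves it, and is an \emph{action state} otherwise. It is \emph{ready} if some broadcast leaves it. The protocol is \emph{Wait-Only} if no state is both waiting and ready.
\end{definition}

All protocols below are Wait-Only. We write $n=|Q|$, $Q_W$ and $Q_A$ for the waiting and action states, $T_!$ for the set of broadcasts, and $\msg(t)$ for the message of $t\in T_!$. We assume $\qin\in Q_A$, since otherwise nothing can happen. Let $\delta(q,a)=\{q'\mid (q,\rc a,q')\in T\}$ if this set is nonempty, and $\delta(q,a)=\{q\}$ otherwise.

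A \emph{configuration} with $m$ processes is a vector $C\in Q^m$. For $t=(q,\bc a,q')$ and $e\in[1,m]$, there is a \emph{step} $C\xrightarrow{e,t}C'$ if $C(e)=q$, $C'(e)=q'$, and $C'(e')\in\delta(C(e'),a)$ for all $e'\neq e$. A \emph{path} is a sequence of consecutive steps. An \emph{execution} is a path starting from $\qin^m$ for some $m\geq1$. A state is \emph{coverable} if it occurs in some execution. We will constantly use two facts:
\begin{itemize}
\item a process in an action state stays there until it broadcasts;
\item since $\delta(q,a)$ is never empty, any path can be extended with further processes, starting in arbitrary states, that never broadcast.
\end{itemize}
An infinite path is \emph{fair} if every process that is in a ready state broadcasts at that step or at a later one. By the first fact, weak and strong process fairness both coincide with this notion.

\subsection{Verification Problems}

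\problem{\RepCov}{A Wait-Only protocol $P$ and $t\in T_!$;}{Is there an execution in which some process takes $t$ infinitely often?}

An execution has finitely many processes, so it is equivalent to ask that $t$ occur infinitely often. \NonTerm\ asks whether $P$ has any infinite execution. \Synchro\ asks, given $P$ and $q_f\in Q$, whether some execution reaches a configuration in which all processes are in $q_f$.

\begin{theorem}[{\cite[Section 3]{GSS25}}]\label{thm:synchro}
\Synchro\ for Wait-Only protocols with $q_f\in Q_W$ is Ackermann-complete.
\end{theorem}

For temporal specifications, fix $k\geq0$, written in unary. Processes $1,\dots,k$ are called \emph{witnesses}, and the others are \emph{anonymous}. We use LTL, with the operators $\X,\U,\F,\G$, over the following atomic propositions, where $j\in[1,k]$. At a step $C\xrightarrow{e,t}C'$, the proposition $\m{at}_j(q)$ holds if $C(j)=q$, the proposition $\m{send}_j$ holds if $e=j$, and $t'\in T_!$ holds if $t'=t$. Let $\m{idle}=\bigwedge_{j\le k}\neg\m{send}_j$. Formulas are evaluated on infinite paths with at least $k$ processes.

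\problem{\DLTL}{A Wait-Only protocol $P$, a number $k$ and a formula $\varphi$;}{Does some infinite execution satisfy $\m{idle}\U\varphi$?}

\LTL\ asks instead for an infinite execution satisfying $\varphi$, and \FLTL\ for a fair one. The universal versions of these problems are obtained by complementation.

\begin{example}\label{ex:specs}
As $\m{idle}\U\F\varphi$ is equivalent to $\F\varphi$, the delayed problem covers every formula $\F\varphi$. In particular it covers \RepCov\ ($k=0$ and $\G\F t$) and \NonTerm\ ($k=0$ and $\mathit{true}$). Repeated coverability of a reception $(w,\rc a,w')$ is expressed with $k=1$ by
\[\textstyle\G\F\big(\m{at}_1(w)\wedge\bigvee_{\msg(t)=a}t\wedge\X\,\m{at}_1(w')\big).\]
The formula $\m{idle}\U(\neg\m{idle}\wedge\varphi)$ evaluates an arbitrary $\varphi$ at the first broadcast of a witness. Until then all witnesses are in $\qin$, so none of their behaviour is missed.
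\end{example}

We now move the witnesses and the formula into an automaton. Let $\Gamma$ be the disjoint union of $T_!$ and $\Sigma$, and put $\msg(a)=a$ for $a\in\Sigma$. An \emph{open path} is a sequence of steps between vectors of $Q^m$, with $m\geq 0$, of two kinds. An ordinary step $D\xrightarrow{e,t}D'$ is labelled by $t$. An \emph{external} step is labelled by some $a\in\Sigma$ and satisfies $D'(e)\in\delta(D(e),a)$ for all $e$. Deleting the witnesses from a path gives an open path, its \emph{projection}, in which their broadcasts have become external steps.

\begin{lemma}\label{lem:monitor}
For all $P$, $k$ and $\psi$, there is a B\"uchi automaton $\M_\psi$ over $\Gamma$ with the following property. An infinite open path from $D$ has its label accepted by $\M_\psi$ if and only if it is the projection of a path from $(\qin^k,D)$ satisfying $\psi$. The automaton has $n^k2^{O(|\psi|)}$ states, of polynomial description size. Its initial states, accepting states and transitions are recognizable in polynomial space.
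\end{lemma}
\begin{proof}
By~\cite{VW86}, $\psi$ is recognized by a B\"uchi automaton with $2^{O(|\psi|)}$ states that has this kind of succinct description. The states of $\M_\psi$ are pairs $(\bar q,s)$, where $\bar q\in Q^k$ and $s$ is a state of that automaton. A pair is initial if $\bar q=\qin^k$ and $s$ is initial. It is accepting if $s$ is. On $t\in T_!$, every component of $\bar q$ moves according to $\delta(\cdot,\msg(t))$. On $a\in\Sigma$, one component takes a broadcast of $a$ and the others move according to $\delta(\cdot,a)$. In both cases these choices determine the atomic propositions of the step, and $s$ is updated on them. Accepting runs on the label of an open path are thus exactly the ways of adding witnesses to it, together with an accepting run for $\psi$.
\end{proof}

\subsection{Vector Addition Systems with States}

A VASS with $d$ counters is a finite directed multigraph whose edges carry \emph{effects} in $\mathbb Z^d$. Its vertices are called \emph{locations}. The effect $\eff(\sigma)$ of a walk $\sigma$ is the sum of the effects of its edges. A walk from $\ell$ is a \emph{run} from $(\ell,v)$, where $v\in\nat^d$, if $v+\eff(\sigma')\in\nat^d$ for each of its finite prefixes $\sigma'$. We identify a counter with the corresponding unit vector.

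\begin{theorem}[\cite{Lip76}; {\cite[Theorem 3.1]{Hab97}}]\label{thm:vass}
Deciding whether a run from $(\ell_0,\mathbf 0)$ reaches a given location is \expspace-hard, even if every edge changes exactly one counter by $\pm1$. Deciding whether a run from $(\ell_0,\mathbf 0)$ visits a given location infinitely often can be done in nondeterministic space $O(\log l+\log N)\,2^{O(d\log d)}$, where $N$ is the number of locations and all entries of effects are smaller than $l$ in absolute value.
\end{theorem}

\section{Solving Repeated Coverability in Polynomial Space}

Fix a protocol $P$, and let $A$ be its set of coverable action states.

\subsection{Preliminary Properties}

The first lemma is a quantitative form of the copypaste property of~\cite{GSS24}.

\begin{lemma}\label{lem:fill}
The set $A$ is computable in polynomial time. For every $M\geq1$, some execution with at most $|A|\,M\,2^n$ processes reaches a configuration with at least $M$ processes in each state of $A$.
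\end{lemma}
\begin{proof}
Let $S_0=\{\qin\}$. Obtain $S_{j+1}$ from $S_j$ as follows: for every broadcast $(q,\bc a,q')$ with $q\in S_j$, add $q'$ and all states of $\delta(w,a)$ for $w\in S_j$. Then $S_n=S_{n+1}$, so every coverable state is in $S_n$.

Conversely, we show by induction that each state of $S_j$ is coverable with at most $2^j$ processes. For the target $q'$ of a broadcast this is immediate. For $w'\in\delta(w,a)$, use two groups of $2^j$ processes. The first group brings a process to $q$, while the second stays in $\qin$. The second group then brings a process to $w$, while the first does not broadcast. The process in $q$ is still there and can now broadcast $a$. Hence $A=S_n\cap Q_A$.

Finally, take $M$ groups for each $p\in A$ and run them one after another. Each group leaves a process in its state $p$, where later broadcasts do not affect it.
\end{proof}

The bound in the second lemma is polynomial in the number of locations, with an exponent that depends only on the dimension.

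\begin{lemma}\label{lem:cycle}
Consider a VASS with $d$ counters and at most $N$ locations, whose effects have $1$-norm at most $2$. If a location $\ell$ lies on a nonempty closed walk of effect $\mathbf0$, then it lies on one of length at most $(d+1)N^2(2N)^d$.
\end{lemma}
\begin{proof}
Let $\sigma$ be such a walk, and let $H$ be the strongly connected subgraph formed by its edges. Choose in $H$ a nonempty closed walk $\tau$ from $\ell$ that visits every location of $H$ and has length $|\tau|\le N^2$. If $\eff(\tau)=\mathbf0$ we are done.

Otherwise, take the multiset of edges of $|\tau|$ copies of $\sigma$ and subtract that of $\tau$. The result is nonnegative, and at each location its indegree equals its outdegree. It is therefore a sum of simple cycles of $H$, and its effect is $-\eff(\tau)$. By Carath\'eodory's theorem for cones,
\[-\eff(\tau)=\sum_{i=1}^r\lambda_i\,\eff(\kappa_i),\qquad \lambda_i\geq0,\quad 1\le r\le d,\]
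for simple cycles $\kappa_i$ of $H$ with linearly independent effects. Select $r$ coordinates on which these effects form an invertible matrix, and let $\Delta\geq1$ be the absolute value of its determinant. A determinant is bounded by the product of the $1$-norms of its columns. We have $\|\eff(\kappa_i)\|_1\le2N$ and $\|\eff(\tau)\|_1\le2N^2$. Thus $\Delta\le(2N)^d$, and by Cramer's rule each $\Delta\lambda_i$ is an integer at most $N(2N)^d$.

Traverse $\tau$ exactly $\Delta$ times, and insert $\Delta\lambda_i$ copies of each $\kappa_i$. This is possible because $\tau$ visits all locations of $H$. The resulting closed walk has effect $\mathbf0$ and length at most $N^2(2N)^d+dN^2(2N)^d$.
\end{proof}

\subsection{Simulating the Anonymous Processes by a VASS}

\subsubsection{Definition of the VASS}

When a process falls asleep, we guess the action state $p$ in which it will wake up and give it a colour $c$. It is then counted in a counter $\y_{p,c}$, and the location records the obligation to reach $p$. Once no obligation with $p$ and $c$ remains, the process may be moved to a counter $\x_p$, from which it can broadcast again.

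Formally, let $K=|Q_W|+1$. The VASS $\V_P$ has counters $\x_p$ and $\y_{p,c}$ for $p\in A$ and $c\in[0,K]$. A \emph{claim} is a triple $(w,p,c)\in Q_W\times A\times[1,K]$, with \emph{exit} $p$ and \emph{colour} $c$. A location is a set $O$ of claims containing at most one claim for each pair $(w,p)$. The pair $(p,c)$ is \emph{busy} in $O$ if $(w,p,c)\in O$ for some $w$. In particular, $(p,0)$ is never busy.

We write $O\overset{a}{\Rightarrow}O'$ if there is a map $g$ on $O$ such that
\[g(w,p,c)\in\delta(w,a)\cap(Q_W\cup\{p\})\quad\text{for all }(w,p,c)\in O,\]
and $O'$ consists of the triples $(g(w,p,c),p,c)$ with $g(w,p,c)\in Q_W$. So every claim follows the message, and disappears when it reaches its exit.

Edges are labelled in $\Gamma\cup\{\varepsilon\}$. The following table lists the edges leaving $O$. In it, $O'$ is any set with $O\overset{a}{\Rightarrow}O'$, and $t=(q,\bc a,q')$ is any broadcast with $q\in A$. An edge exists only if its target is a location.
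\begin{center}
\begin{tabular}{lllll}
Type & Label & Condition & Target & Effect\\ \hline
external & $a$ & & $O'$ & $\mathbf0$\\
act & $t$ & $q'\in A$ & $O'$ & $-\x_q+\y_{q',0}$\\
sleep & $t$ & $(q',p,c)$ is a claim & $O'\cup\{(q',p,c)\}$ & $-\x_q+\y_{p,c}$\\
drop & $t$ & $q'\in Q_W$ & $O'$ & $-\x_q$\\
release & $\varepsilon$ & $(p,c)$ is not busy in $O$ & $O$ & $-\y_{p,c}+\x_p$
\end{tabular}
\end{center}
Thanks to colour $0$, an act edge decrements $\x_q$ even when $q=q'$. The VASS has
\begin{equation}\label{eq:size}
d=|A|(K+2)\le n(n+2)\ \text{ counters and at most }\ (n+1)^{n^2}\ \text{ locations.}
\end{equation}
Its edges are recognizable in polynomial space. No edge increases the sum of the counters. Each release decreases the sum of the $\y$-counters, so an infinite run has infinitely many other edges, and its label is an infinite word over $\Gamma$.

\begin{example}
Let $P$ have the transitions $t=(\qin,\bc a,w)$ and $(w,\rc a,\qin)$. Two processes can wake each other forever. In $\V_P$, start from $\{(w,\qin,1)\}$, take a sleep edge with colour $2$, release colour $1$, take a sleep edge with colour $1$, and release colour $2$. This is a closed walk of effect $\mathbf0$.
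\end{example}

\subsubsection{Soundness of the Construction}

We need soundness from \emph{every} initial valuation, including those with nonzero $\y$-counters.

\begin{lemma}\label{lem:sound}
Suppose that $D$ has at least $v(\x_p)+\sum_cv(\y_{p,c})$ processes in each $p\in A$. Then the label of any infinite run of $\V_P$ from $(\emptyset,v)$ is the label of an open path from $D$.
\end{lemma}
\begin{proof}
We follow the run and maintain a partial assignment of processes to counters. The number of processes assigned to a counter equals its value, and, if $O$ is the current location:
\begin{itemize}
\item every process assigned to $\x_p$ is in $p$;
\item every process assigned to $\y_{p,c}$ is in $p$, or in a state $w$ with $(w,p,c)\in O$.
\end{itemize}
Such an assignment exists initially by hypothesis. At a release, $(p,c)$ is not busy, so the processes assigned to $\y_{p,c}$ are all in $p$. We reassign one of them to $\x_p$ and take no step.

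Consider any other edge, with message $a$ and map $g$. If its label is $(q,\bc a,q')$, it decrements $\x_q$, so some process is assigned to $\x_q$. This process takes the broadcast. It is then assigned to the incremented counter, or becomes unassigned if the edge is a drop. If the edge is external, we take an external step. In both cases, each process that is in a waiting state $w$ and assigned to $\y_{p,c}$ moves to $g(w,p,c)\in\delta(w,a)$. Processes in action states, other than the sender, stay where they are. The remaining processes move in any way allowed by $\delta$. Both conditions hold for the target location.
\end{proof}

\subsubsection{Completeness of the Construction}

\begin{lemma}\label{lem:complete}
Let $D_0,D_1,\dots$ be an infinite open path from $\qin^m$, with label $\gamma_1\gamma_2\cdots$, all of whose action states are in $A$. Then $\V_P$ has a run from $(\emptyset,m\,\x_{\qin})$ with the same label.
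\end{lemma}
\begin{proof}
Put $a_i=\msg(\gamma_i)$. For $w\in Q_W$ and $p\in A$, let $\dl_i(w,p)$ be the least $j>i$ for which there are waiting states $w=w_i,\dots,w_{j-1}$ such that, with $w_j=p$, we have $w_h\in\delta(w_{h-1},a_h)$ for all $h\in[i+1,j]$. Put $\dl_i(w,p)=\infty$ if there is no such $j$. We call this number the \emph{deadline} at time $i$ of any claim $(w,p,c)$. By minimality:
\begin{itemize}
\item[$(*)$] If $\dl_i(w,p)=i+1$, then $p\in\delta(w,a_{i+1})$. If $i+1<\dl_i(w,p)<\infty$, then some waiting state $w'\in\delta(w,a_{i+1})$ has $\dl_{i+1}(w',p)=\dl_i(w,p)$.
\end{itemize}
We construct the run inductively. At time $i$ it has read $\gamma_1\cdots\gamma_i$ and is in a location $O_i$. Each counter holds the number of processes assigned to it, under a partial assignment such that the following hold.
\begin{enumerate}[(I1)]
\item All claims of $O_i$ have finite deadlines. Two claims with the same exit have the same colour if and only if they have the same deadline.
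\item A process is assigned if and only if it is in an action state at some time $j\geq i$. Let $j$ be the first such time and $p$ that state. The process is assigned either to $\x_p$, or to some $\y_{p,c}$ such that $O_i$ contains a claim with exit $p$, colour $c$ and deadline at most $j$.
\end{enumerate}
Deadlines at time $i$ exceed $i$, so a process that is in an action state $p$ in $D_i$ is assigned to $\x_p$. Also, any set of claims satisfying (I1) is a location, because the deadline depends only on $(w,p)$. At time $0$, take $O_0=\emptyset$ and assign every process to $\x_{\qin}$.

To pass to time $i+1$, advance the claims of $O_i$ according to $(*)$, obtaining $O_i\overset{a_{i+1}}{\Longrightarrow}O'$. The claims with deadline $i+1$ disappear. The others keep their colours and deadlines, so $O'$ satisfies (I1). If the step is external, take the external edge to $O'$. Otherwise, some process $e$, assigned to $\x_q$, takes a broadcast $(q,\bc{a_{i+1}},q')$. There are three cases.
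\begin{itemize}
\item If $q'\in Q_A$, take the act edge and assign $e$ to $\y_{q',0}$.
\item If $e$ is never again in an action state, take the drop edge and unassign $e$.
\item Otherwise $q'\in Q_W$, and $e$ next reaches an action state $p$ at some time $j$. Its own trajectory shows that $\dl_{i+1}(q',p)\le j$. If a claim of $O'$ has exit $p$ and deadline $\dl_{i+1}(q',p)$, let $c$ be its colour. If not, choose $c\in[1,K]$ such that $(p,c)$ is not busy in $O_i$. This is possible because $O_i$ has at most $|Q_W|$ claims with exit $p$. Take the sleep edge that adds $(q',p,c)$, and assign $e$ to $\y_{p,c}$.
\end{itemize}
In every case the target $O_{i+1}$ satisfies (I1). Now empty, by releases, every counter $\y_{p,c}$ such that $(p,c)$ is not busy in $O_{i+1}$, and reassign its processes to $\x_p$.

It remains to check (I2). It holds by construction for the sender. It also holds for the other processes that were unassigned or assigned to an $\x$-counter. Take a process that was assigned to $\y_{p,c}$ at time $i$. Its next action state and its arrival time are unchanged. If the deadline of $(p,c)$ exceeded $i+1$, a claim with the same exit, colour and deadline survives. If the deadline was $i+1$, then by (I1) all claims for $(p,c)$ have disappeared. The new claim, if any, does not use $(p,c)$, since its pair is either busy in $O'$ or not busy in $O_i$. So the process has been reassigned to $\x_p$.
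\end{proof}

For a formula $\psi$, let $\V_{P,\psi}$ be the product of $\V_P$ and $\M_\psi$. Its locations are pairs $(O,s)$. Labelled edges synchronize with $\M_\psi$, and releases leave $s$ unchanged. A location is \emph{initial} if $O=\emptyset$ and $s$ is initial, and \emph{accepting} if $s$ is accepting. A run is \emph{accepting} if it starts in an initial location and visits accepting locations infinitely often. The projection of an execution contains only coverable states, so Lemmas~\ref{lem:monitor}, \ref{lem:sound} and~\ref{lem:complete} give the following.

\begin{corollary}\label{cor:sim}\leavevmode
\begin{enumerate}[(i)]
\item If an infinite execution with $k+m$ processes satisfies $\psi$, then $\V_{P,\psi}$ has an accepting run from the valuation $m\,\x_{\qin}$.
\item If $\V_{P,\psi}$ has an accepting run from a valuation $v$, and $D$ has at least $v(\x_p)+\sum_cv(\y_{p,c})$ processes in each $p\in A$, then some infinite path from $(\qin^k,D)$ satisfies $\psi$.
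\end{enumerate}
\end{corollary}

\subsection{Upper Bound}

Let $\psi=\m{idle}\U\varphi$. By~\eqref{eq:size} and Lemma~\ref{lem:monitor}, the number of locations of $\V_{P,\psi}$ is at most some $N=(n+1)^{n^2}n^k2^{O(|\psi|)}$. Put
\[B=N+(d+1)N^2(2N)^d.\]
The number $B$ has polynomially many bits. A \emph{zero lasso} is a walk $\pi$ from an initial location to an accepting location $\ell$, followed by a nonempty closed walk $\sigma$ from $\ell$ of effect $\mathbf0$. These walks are not required to be runs.

\begin{lemma}\label{lem:lasso}
The following are equivalent.
\begin{enumerate}[(a)]
\item Some infinite execution satisfies $\psi$.
\item $\V_{P,\psi}$ has a zero lasso of total length at most $B$.
\item For every $m\geq k+dB2^n$, some infinite execution with $m$ processes satisfies $\psi$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a)$\Rightarrow$(b). Take the accepting run given by Corollary~\ref{cor:sim}(i). The sum of the counters never increases, so the run visits some accepting location twice with the same valuation. This gives a zero lasso. Replace $\pi$ by a simple walk, and shorten $\sigma$ by Lemma~\ref{lem:cycle}.

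(b)$\Rightarrow$(c). Let $v$ give the value $B$ to every counter. An edge decreases a counter by at most one, so $\pi\sigma$ is a run from $v$. Since $\sigma$ has effect $\mathbf0$, the walk $\pi\sigma^\omega$ is an accepting run from $v$.

Apply Lemma~\ref{lem:fill} with $M=(K+2)B$. It uses at most $dB2^n$ anonymous processes, and leaves the witnesses and any surplus processes in $\qin$. We reach a configuration $(\qin^k,D)$ in which $D$ meets the hypothesis of Corollary~\ref{cor:sim}(ii) for $v$. So some infinite path from this configuration satisfies $\m{idle}\U\varphi$. All earlier steps satisfy $\m{idle}$, and hence the whole execution satisfies $\m{idle}\U\varphi$.

(c)$\Rightarrow$(a) is immediate.
\end{proof}

\begin{theorem}\label{thm:delayed}
\DLTL\ is in \pspace. Every positive instance has a satisfying execution with at most $2^{O(n^2((n^2+k)\log n+|\varphi|))}$ processes.
\end{theorem}
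\begin{proof}
Compute $A$, and guess a zero lasso of length at most $B$ edge by edge. It suffices to store the current location, the location $\ell$, the number of edges taken, and the effect accumulated since the start of $\sigma$. The effect consists of $d$ integers of absolute value at most $B$. All this takes polynomial space, and Savitch's theorem removes the nondeterminism. The bound on the number of processes is Lemma~\ref{lem:lasso}(c).
\end{proof}

\subsection{Lower Bounds}

\pspace-hardness of \RepCov\ is proved in~\cite{GSS25} by a reduction from the intersection of finite automata. The protocol built there always has an infinite execution. The following variant of that reduction also applies to \NonTerm. In this subsection, $\bot$ is a state without outgoing transitions. Processes enter it only finitely often in any execution.

\begin{proposition}\label{prop:hard}
\NonTerm\ and \RepCov\ are \pspace-hard, even if $\qin$ is the only ready state and every set $\delta(q,a)$ is a singleton.
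\end{proposition}
\begin{proof}
Let $\mathcal A_1,\dots,\mathcal A_r$, with $r\geq2$, be complete deterministic finite automata over an alphabet $\Lambda$, with disjoint sets of states. Deciding whether they accept a common word is \pspace-complete~\cite{Koz77}. The protocol has the states of these automata together with $\qin,z,\bot,u_2,\dots,u_r$. We write $u_{r+1}$ for the initial state of $\mathcal A_1$. The messages are $\m s_1,\dots,\m s_r$, $\m{end}$ and the letters of $\Lambda$.

From $\qin$, broadcasting $\m s_1$ leads to $u_2$. Broadcasting $\m s_i$ with $i\geq2$ leads to the initial state of $\mathcal A_i$. Broadcasting a letter or $\m{end}$ leads to $z$. The receptions are as follows.
\begin{itemize}
\item State $z$ goes to $\qin$ on $\m s_1$.
\item For $i\in[2,r]$, state $u_i$ goes to $u_{i+1}$ on $\m s_i$, and to $\bot$ on every other message.
\item A state of an automaton follows that automaton on letters. On $\m{end}$ it goes to $\qin$ if it is accepting, and to $\bot$ otherwise. The states of $\mathcal A_1$ also go to $\bot$ on every $\m s_i$.
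\end{itemize}
If all automata accept $\alpha$, then $r+|\alpha|+1$ processes can broadcast $(\m s_1\cdots\m s_r\,\alpha\,\m{end})^\omega$.

Conversely, take an infinite execution. Suppose that $\m s_1$ occurs finitely often. Then so do the letters and $\m{end}$, because their senders eventually remain in $z$. Then so do $\m s_2,\dots,\m s_r$, whose senders need $\m{end}$ to return to $\qin$. This is impossible, so $\m s_1$ occurs infinitely often. Consider an occurrence after the last entry into $\bot$. Its sender avoids $\bot$ although $\m s_1$ occurs again. Hence the next messages are $\m s_2\cdots\m s_r\,\alpha\,\m{end}$ for a word $\alpha$ accepted by $\mathcal A_1$. The sender of each of these messages $\m s_i$ runs $\mathcal A_i$ on $\alpha$ and avoids $\bot$, so $\mathcal A_i$ accepts $\alpha$ too.

Thus the intersection is nonempty if and only if there is an infinite execution, and every infinite execution uses $(\qin,\bc{\m s_1},u_2)$ infinitely often.
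\end{proof}

\begin{proposition}\label{prop:many}
For every $r\geq1$, some protocol with $2r+3$ states has an infinite execution, but none with fewer than $2^r$ processes.
\end{proposition}
\begin{proof}
The states are $\qin,z,\bot$, and $u_i,u_i'$ for $i\in[1,r]$. The messages are $a_0,\dots,a_r$. The transitions are $(\qin,\bc{a_0},z)$, $(z,\rc{a_r},\qin)$ and, for $1\le i\le j\le r$,
\[(\qin,\bc{a_i},u_i),\quad(u_i,\rc{a_{i-1}},u_i'),\quad(u_i',\rc{a_{i-1}},\qin),\quad(u_i,\rc{a_j},\bot),\quad(u_i',\rc{a_j},\bot).\]
Let $W_0=a_0$ and $W_i=a_iW_{i-1}W_{i-1}$. Along $W_r^\omega$ no process enters $\bot$, at most $2^r$ processes are in $z$, and at most one is in each set $\{u_i,u_i'\}$. So $2^r+r+1$ processes can broadcast this word.

In any infinite execution $a_r$ occurs infinitely often. Otherwise $a_0$, and then $a_1,a_2,\dots$ in turn, would occur finitely often. Consider the execution after the last entry into $\bot$. The \emph{block} of an occurrence of $a_i$ extends from it up to, but excluding, the next message $a_j$ with $j\geq i$. For $i\geq1$, the sender of $a_i$ must be back in $\qin$ at the end of the block. So the block contains two occurrences of $a_{i-1}$, whose blocks are disjoint and contained in it. By induction, a block of $a_r$ contains at least $2^r$ occurrences of $a_0$. Their senders all stay in $z$ until the block ends, and are therefore distinct.
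\end{proof}

Together with Theorem~\ref{thm:delayed} and Example~\ref{ex:specs}, these propositions give our main result.

\begin{theorem}\label{thm:main}
For Wait-Only protocols, \RepCov, \NonTerm\ and \DLTL\ are \pspace-complete. For the first two problems, $2^{O(n^4\log n)}$ processes suffice to witness a positive instance, and $2^{\Omega(n)}$ processes can be necessary.
\end{theorem}

\section{LTL is Harder when Observation Cannot be Delayed}

The proof of Lemma~\ref{lem:lasso} inserts a prefix that the specification does not constrain. A formula that can forbid this prefix can make the network behave as an arbitrary VASS.

\begin{theorem}\label{thm:ltl}
\LTL\ for Wait-Only protocols is \expspace-complete. It is hard already for $k=0$ and protocols without receptions.
\end{theorem}
\begin{proof}
Add to $\V_{P,\varphi}$ a new non-accepting start location, with a loop incrementing $\x_{\qin}$ and edges of effect $\mathbf0$ to the initial locations. By Corollary~\ref{cor:sim}, some infinite execution satisfies $\varphi$ if and only if a run from this location and the zero valuation visits some accepting location infinitely often. The VASS has exponential size and polynomially many counters. Theorem~\ref{thm:vass} therefore decides this in exponential space.

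For hardness, take a VASS whose edges each change one counter by $\pm1$, and two locations $\ell_0,\ell_f$. The protocol has the state $\qin$ and a state $u_\x$ for each counter $\x$. An edge $\theta$ gives the broadcast $t_\theta=(\qin,\bc\theta,u_\x)$ if it increments $\x$, and $t_\theta=(u_\x,\bc\theta,\qin)$ if it decrements $\x$. Add $h=(\qin,\bc{\m{halt}},\qin)$. Let $\m{out}(\ell)$ be the disjunction of the $t_\theta$ for edges $\theta$ leaving $\ell$, and of $h$ if $\ell=\ell_f$. Put
\[\varphi=\m{out}(\ell_0)\wedge\F h\wedge\bigwedge_\theta\G\big(t_\theta\to\X\,\m{out}(\mathrm{target}(\theta))\big).\]
The number of processes in $u_\x$ follows the value of $\x$. So, in an execution satisfying $\varphi$, the steps before the first $h$ form a run from $(\ell_0,\mathbf0)$ to $\ell_f$. Conversely, enough processes can follow such a run and then repeat $h$ forever.
\end{proof}

\section{Repeated Coverability and LTL under Fairness}

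Under fairness, surplus processes can no longer be left idle. We show that this makes liveness as hard as \Synchro, and no harder.

\paragraph{Lower bound.}
The key point is that a process which has just broadcast can listen to the next message. Processes that take turns can thus keep the network under permanent watch.

\begin{lemma}\label{lem:fairhard}
\Synchro\ with $q_f\in Q_W$ reduces in polynomial time to the existence of a fair execution that uses a given broadcast infinitely often.
\end{lemma}
\begin{proof}
Extend $P$ with a new initial state $\iota$, new states $b,u,\bot$, new messages $\m{in},\m{go},\m{tick},\m{noise}$, and the following transitions:
\begin{itemize}
\item $(\iota,\bc{\m{in}},\qin)$, $(\iota,\bc{\m{go}},u)$ and $t=(b,\bc{\m{tick}},u)$;
\item $(u,\rc{\m{tick}},b)$, and $(u,\rc a,\bot)$ for every message $a\neq\m{tick}$;
\item $(q_f,\rc{\m{go}},b)$, and $(q,\rc{\m{go}},\bot)$ for $q\in Q_W\setminus\{q_f\}$;
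\item $(q,\bc{\m{noise}},\bot)$ for $q\in Q_A\cup\{\bot\}$.
\end{itemize}
The result is Wait-Only. Suppose that $P$ can gather $m\geq1$ processes in $q_f$. Take $m+1$ processes. The first $m$ broadcast $\m{in}$ and gather in $q_f$, and the last one then broadcasts $\m{go}$. From then on the processes take $t$ in cyclic order. This execution is fair.

Conversely, consider a fair execution that uses $t$ infinitely often. Suppose that some process enters $\bot$. By fairness, $\m{noise}$ then occurs infinitely often, so infinitely many ticks are immediately followed by another message. Each time, the sender of the tick moves from $u$ to $\bot$. This is impossible, because there are finitely many processes and $\bot$ cannot be left. Hence $\bot$ is never entered.

The message $\m{go}$ occurs, as otherwise $b$ and $u$ would stay empty. The sender of $\m{go}$ or $\m{tick}$ is in $u$ at the next step. By induction, every message after the first $\m{go}$ is therefore $\m{tick}$.

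Consider any process other than the sender, just before that $\m{go}$. There is at least one, since the execution continues. It is not in $Q_A\cup\{\iota\}$, because fairness would force it to broadcast a message other than $\m{tick}$ later. It is not in $Q_W\setminus\{q_f\}$, because it would enter $\bot$. So it is in $q_f$. Take the prefix before the first $\m{go}$, delete the sender of $\m{go}$ and the steps broadcasting $\m{in}$, and identify $\iota$ with $\qin$. We obtain an execution of $P$ that gathers all processes in $q_f$.
\end{proof}

\paragraph{Upper bound.}
Each process will save its state at the start of a cycle and compare it with its state at the end. A process that only listens will check the specification.

\begin{lemma}\label{lem:fairup}
\FLTL\ reduces in elementary time to \Synchro\ with a waiting target state.
\end{lemma}
\begin{proof}
Let $\psi$ be the conjunction of $\varphi$ and of the formulas $\G(\m{at}_j(q)\to\F\m{send}_j)$ for all $j\le k$ and all ready states $q$. By Lemma~\ref{lem:monitor}, the instance is positive if and only if some fair open path from some $\qin^m$ has its label accepted by $\M_\psi$. This holds if and only if there is a finite open path $\qin^m\xrightarrow{\alpha}D\xrightarrow{\beta}D$ such that:
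\begin{enumerate}[(L1)]
\item $\beta$ is nonempty, and some run of $\M_\psi$ from an initial state is in the same accepting state after $\alpha$ and after $\alpha\beta$;
\item every process that is ready in $D$ broadcasts during the second part.
\end{enumerate}
Indeed, along a fair accepted path some pair of a vector and an accepting state recurs infinitely often, and two sufficiently distant occurrences give (L1) and (L2). Conversely, repeat the second part forever. A process that stayed in a ready state without ever broadcasting again would be ready in $D$, contrary to (L2).

We build a protocol $P'$ with messages $\m{join},\m{start},\m{snap},\m{stop}$, and $\gamma^{(1)},\gamma^{(2)}$ for $\gamma\in\Gamma$. Superscripts extend to words letter by letter. The language
\[L=\{\alpha^{(1)}\,\m{snap}^i\,\beta^{(2)}\mid i\geq1\text{ and }\alpha,\beta\text{ satisfy (L1)}\}\]
is regular. Let $\mathcal B$ be a complete deterministic automaton for $L$ over all messages except $\m{stop}$. It can be built in elementary time. The states of $P'$ are the initial state $\iota$, the target $f$, three states $z,h,\bot$, the states of $\mathcal B$, and the sets $Q$ (phase 1) and $Q\times Q\times\{0,1\}$ (phase 2). A triple holds the current state, the saved state, and a bit telling whether a broadcast is still owed. The transitions are as follows.
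\begin{itemize}
\item \emph{Setup.} From $\iota$, broadcasting $\m{join}$ leads to $z$, and broadcasting $\m{start}$ leads to the initial state of $\mathcal B$. On receiving $\m{start}$, state $z$ goes to $\qin$ or to $h$.
\item \emph{Listener.} The transitions of $\mathcal B$ become receptions. On $\m{stop}$, its accepting states go to $f$ and its other states go to $\bot$. State $f$ goes to $\bot$ on every message except $\m{stop}$.
\item \emph{Helpers.} State $h$ has loops broadcasting $\m{snap}$, and $a^{(1)},a^{(2)}$ for $a\in\Sigma$. It can also broadcast $\m{stop}$ and go to $f$.
\item \emph{Simulation.} Each $t=(q,\bc a,q')\in T$ gives $(q,\bc{t^{(1)}},q')$ and $((q,s,b),\bc{t^{(2)}},(q',s,0))$. Each $(q,\rc a,q')\in T$ gives $(q,\rc{\gamma^{(1)}},q')$ and $((q,s,b),\rc{\gamma^{(2)}},(q',s,b))$ for every $\gamma$ with $\msg(\gamma)=a$. Here $s\in Q$ and $b\in\{0,1\}$ are arbitrary.
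\item \emph{Change of phase.} For each $q\in Q$, there is a $\m{snap}$-transition from $q$ to $(q,q,b)$, where $b=1$ if and only if $q$ is ready in $P$. There is also a $\m{stop}$-transition from $(q,q,0)$ to $f$. Both are broadcasts if $q\in Q_A$, and receptions if $q\in Q_W$.
\end{itemize}
The protocol $P'$ is Wait-Only and $f$ is waiting.

Given an open path satisfying (L1) and (L2), use $m+2$ processes. All but one broadcast $\m{join}$, and the last one broadcasts $\m{start}$. One process goes to $h$, and $m$ go to $\qin$. These $m$ processes follow the first part of the path in phase~1, with the helper providing the external steps. The helper then broadcasts $\m{snap}$, and so does each process left in phase~1. The second part of the path is followed in phase~2. After it, the $m$ processes are in states of the form $(q,q,0)$, and $\mathcal B$ is in an accepting state. Finally the helper broadcasts $\m{stop}$, and so does each process not yet in $f$. All processes are now in $f$.

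Conversely, suppose that an execution of $P'$ gathers all processes in $f$. Some process broadcasts $\m{start}$, and before the first one to do so, only $\m{join}$ is broadcast. This first process listens to everything that follows and ends in $f$. So the remaining messages form a word
\[\alpha^{(1)}\,\m{snap}^i\,\beta^{(2)}\,\m{stop}^j\qquad(i,j\geq1)\]
in which $\alpha,\beta$ satisfy (L1). This word contains neither $\m{join}$ nor $\m{start}$. Hence every other process had already joined, and moves to $\qin$ or to $h$.

Consider the $m\geq0$ processes that move to $\qin$. During $\alpha^{(1)}$ they follow an open path with label $\alpha$ to some vector $D$. Each of them must pass through phase~2 to reach $f$. It can enter phase~2 only during $\m{snap}^i$, and it then saves its state in $D$. During $\beta^{(2)}$ their current states follow an open path from $D$ with label $\beta$. Only $\m{stop}$ is broadcast afterwards, so each of them must by then be in a state $(q,q,0)$. Thus the path has returned to $D$, and (L2) holds.
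\end{proof}

The class Ackermann is closed under elementary reductions~\cite{Sch16}, and repeated coverability is expressed by $\G\F t$. Theorem~\ref{thm:synchro} and Lemmas~\ref{lem:fairhard} and~\ref{lem:fairup} therefore give the following.

\begin{theorem}\label{thm:fair}
For Wait-Only protocols, \FLTL\ is Ackermann-complete, and so is \RepCov\ restricted to fair executions.
\end{theorem}

\end{document}
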